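\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\partial}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Favard theorems for SOPs and PSOPs]{Favard theorems for the Christoffel transformations of (partial-)skew-orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Partial-skew-orthogonal polynomials satisfy a four-term Christoffel transformation. We determine all ensembles whose average characteristic polynomials satisfy such a transformation for every weight, with unspecified coefficients. They consist of blocks of constrained partial-skew-orthogonal polynomials, and there is a single block when no coefficient vanishes identically. It suffices to assume the transformation at two points, and one point does not suffice. We also prove Favard theorems for a single array of polynomials, and the corresponding classification for skew-orthogonal polynomials.
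\end{abstract}

\maketitle

\section{Introduction}

Orthogonal polynomials can be recognised from their recurrence. By Favard's theorem, a sequence of monic polynomials is orthogonal for some moment functional if and only if it satisfies a three-term recurrence whose last coefficient never vanishes \cite{chihara}. This allows one to pass in both directions between moment problems and integrable lattices. A second basic relation is the Christoffel transformation
\begin{align*}
P_{n+1}(z)+\xi_nP_n(z)=(z-\lambda)\widetilde P_n(z),
\end{align*}
where $\widetilde P_n$ belongs to the weight multiplied by $x-\lambda$. It is one half of the Lax pair of the discrete-time Toda lattice \cite{sz}.

Skew-orthogonal polynomials (SOPs) are the wave functions of the Pfaff lattice \cite{ahv}. Partial-skew-orthogonal polynomials (PSOPs) were introduced in \cite{chhl}, motivated by the Bures ensemble \cite{fk}. In general neither family has a finite recurrence, and the Christoffel transformation takes its place. For SOPs it was studied in \cite{mgt,aep,ly}. For PSOPs, let $\mu_{i,j}=-\mu_{j,i}$ and $\beta_i$ be the moments, put $\Pf(i,j)=\mu_{i,j}$ and $\Pf(d,i)=\beta_i$, and let
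\begin{align}\label{pf}
\tau_{2n}^{(m)}=\Pf(m,\dots,m+2n-1),\qquad \tau_{2n+1}^{(m)}=\Pf(d,m,\dots,m+2n)
\end{align}
be nonzero. The main theorem of Li and Yu \cite[Thm.~2.4]{ly}, which also appears in \cite[Sec.~3.1]{chhl}, states that the adjacent families of PSOPs satisfy
\begin{align}\label{ly}
Q^{(m)}_{n+1}(z)+\xi^m_nQ^{(m)}_n(z)=z\left(Q_n^{(m+1)}(z)+\eta^m_nQ^{(m+1)}_{n-1}(z)\right)
\end{align}
with
\begin{align}\label{lycoef}
\xi^m_n=\frac{\tau_{n}^{(m)}\tau_{n+1}^{(m+1)}}{\tau_{n+1}^{(m)}\tau_n^{(m+1)}},\qquad
\eta_n^m=\frac{\tau_{n+2}^{(m)}\tau_{n-1}^{(m+1)}}{\tau_{n+1}^{(m)}\tau_{n}^{(m+1)}}.
\end{align}

These results lead from a skew-symmetric form to a relation. In this article we find the exact range of validity of the relation, assuming neither a skew-symmetric form nor a formula for the coefficients. The closest converse statements known to us prescribe the structure of the equations in advance. The KP hierarchy follows from its Fay identity \cite{tt}, tau functions of the large BKP hierarchy \cite{kl} are recovered from Lax operators subject to a constraint of type B \cite{gwrc}, and the discrete BKP equation follows from a coplanarity condition imposed on a quadrilateral lattice \cite{doliwa}. Here that coplanarity is derived. The Favard-type results of \cite{manas} start from a banded recurrence, which is not available in our setting.

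In Section \ref{sec2} we consider the average characteristic polynomials of an arbitrary ensemble. We extend \eqref{ly} and its analogue for SOPs to a class that we call block ensembles. This class contains PSOPs, biorthogonal ensembles, and mixtures of the two.

In Section \ref{sec3} we show that the Christoffel transformation of SOPs, assumed at every point, holds only for the even version of this class (Theorem \ref{thm:sop}).

Section \ref{sec4} contains the main result, Theorem \ref{thm:main}. If the average characteristic polynomials satisfy
\begin{align*}
Q_{n+1}(z)+\xi_nQ_n(z)=(z-\lambda)\left(\widetilde Q_n(z)+\eta_n\widetilde Q_{n-1}(z)\right)
\end{align*}
for all weights and two admissible values of $\lambda$, then the ensemble is a block ensemble, and the relation holds for every admissible $\lambda$. If no $\eta_n$ vanishes identically, the $Q_n$ are PSOPs. The same method gives a Favard theorem for a single array of polynomials (Theorem \ref{thm:favard}). Two points cannot be replaced by one (Example \ref{ex:chain}). When the tau functions are irreducible, however, one point determines the ensemble after one shift of the weight (Theorem \ref{thm:one}). Section \ref{sec5} lists what remains open.

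\section{Christoffel transformations of average characteristic polynomials}\label{sec2}

This section sets up a class of polynomials in which a converse can be stated, and proves the direct half of our results. We work over $\C$. Let $V=\C[x]$, and let $V_N$ be the subspace of polynomials of degree less than $N$.

\subsection{Ensembles, SOPs and PSOPs}

\begin{definition}
An \emph{ensemble} is a sequence of nonzero linear functionals $\mathcal L_n$ on the symmetric polynomials in $x_1,\dots,x_n$, with $\mathcal L_0(1)=1$. For a weight $W\in V$, its tau functions and average characteristic polynomials are
\begin{align*}
\tau_n[W]=\mathcal L_n\Big(\prod_{i=1}^nW(x_i)\Big),\qquad
Q_n(z;W)=\frac{\tau_n[(z-x)W]}{\tau_n[W]}.
\end{align*}
\end{definition}

Every sequence of $n$-particle distributions with finite moments is an ensemble. Giving $\mathcal L_n$ is the same as giving the alternating $n$-form
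\begin{align*}
\Omega_n(f_1,\dots,f_n)=\mathcal L_n\left(\frac{\det(f_j(x_i))}{\prod_{i<j}(x_j-x_i)}\right)
\end{align*}
on $V$, and $\tau_n[W]=\Omega_n(W,xW,\dots,x^{n-1}W)$. The products $\prod_i W(x_i)$ span the symmetric polynomials, so $\tau_n$ determines $\Omega_n$. Multiplying $\Omega_n$ by a nonzero constant does not change $Q_n$. We write $\propto$ for equality up to such a constant.

For a linear form $\beta$ and an alternating $2$-form $\omega$, put
\begin{align*}
\Theta_{2j}=\frac{\omega^j}{j!},\qquad \Theta_{2j+1}=\beta\wedge\frac{\omega^j}{j!},
\end{align*}
where the powers are exterior powers. Let $\beta_i=\beta(x^i)$ and $\mu_{i,j}=\omega(x^i,x^j)$. If $\Omega_n=\Theta_n$, then $\tau_n[x^m]$ is the Pfaffian \eqref{pf} and $Q_n(z;x^m)=Q_n^{(m)}(z)$. We therefore say that the $Q_n$ \emph{are PSOPs} if $\Omega_n\propto\Theta_n$ for all $n$. The even ones are then the even SOPs of $\omega$. A form is called decomposable if it is a product of linear forms.

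\begin{definition}
A \emph{block ensemble} is an ensemble for which there is a finite or infinite sequence $0=k_0<k_1<\cdots$ with the following property. Let $k$ be a term of the sequence and $k'$ the next one, with $k'=\infty$ if $k$ is the last. Then $\Omega_k$ is decomposable, and for some $\beta$ and $\omega$ depending on $k$,
\begin{align*}
\Omega_{k+j}\propto\Omega_k\wedge\Theta_j,\qquad 0\le j\le k'-k.
\end{align*}
\end{definition}

A single block gives PSOPs. Blocks of length one give $\Omega_n=\phi_1\wedge\dots\wedge\phi_n$. These are the biorthogonal ensembles, which include ordinary and multiple orthogonal polynomials. A general block describes PSOPs subject to $k$ linear constraints. Its tau functions are Pfaffians with several borders, such as those in \cite[Sec.~2.1]{manas}.

We need some notation. The functions on $V$ that are polynomial on each $V_N$ form an integral domain, and we let $K$ be its field of fractions. For such a function $F$, put
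\begin{align*}
F^z[W]=F[(z-x)W],\qquad F^{zw}=(F^z)^w,\qquad \p F[W]=\frac{d}{dt}F[(1+tx)W]\Big|_{t=0}.
\end{align*}
The derivation $\p$ is the $t_1$-flow of \cite{ly}, and it commutes with the shifts. If $F$ is homogeneous of degree $n$, then $F^z=z^nF-z^{n-1}\p F+\cdots$. Thus the shift by an indeterminate is also defined on quotients of homogeneous functions. Finally, let
\begin{gather*}
q_n(z)=\tau_n^z,\qquad p_n(z)=(z+\p)q_n(z),\qquad S_n(z,w)=(z-w)\tau_n^{zw},\\
[f,g](z,w)=f(z)g(w)-f(w)g(z),
\end{gather*}
with $S_n=0$ for $n<0$. Unless $W$ is specified, equalities are identities in $W$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[\upshape(a)]
\item A linear form $\phi$ satisfies $\Omega_n\wedge\phi=0$ if and only if $\phi(W(x)q_n(x))=0$ for all $W$. If this holds for independent forms $\phi_1,\dots,\phi_k$, then $\Omega_n$ is divisible by $\phi_1\wedge\dots\wedge\phi_k$.
\item If $\Psi$ is decomposable, $\Psi\wedge\omega^j\ne0$ and $\Psi\wedge\omega^{j+1}=0$, then $\Psi\wedge\omega^j$ is decomposable.
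\item If $f\in K$ is a quotient of homogeneous functions of the same degree and $f^z=f$, then $f$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Expanding a Vandermonde determinant gives
\begin{align*}
q_n(z)=\sum_{j=0}^n(-1)^{n-j}z^j\,\Omega_n(W,\dots,\widehat{x^jW},\dots,x^nW).
\end{align*}
So $\phi(Wq_n)$ is the tau function of $\Omega_n\wedge\phi$. For the divisibility, choose vectors $v_i$ dual to the $\phi_i$ and apply $\Omega_n=\phi_i\wedge\iota_{v_i}\Omega_n$ for each $i$.

(b) The product $\Psi\wedge\alpha$ depends only on the restriction of $\alpha$ to the common kernel of the factors of $\Psi$, and it vanishes exactly when that restriction does. On this kernel $\omega$ has rank $2j$, so $\omega^j$ is decomposable there.

(c) Iteration and homogeneity give $f[W'W]=f[W]$ for generic $W$ and $W'$. By symmetry $f[W]=f[W']$.
\end{proof}

\subsection{Christoffel transformations of block ensembles}

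From now on a tilde denotes the weight $(\lambda-x)W$.

\begin{definition}
An ensemble \emph{admits the Christoffel transformation at $\lambda\in\C$} if $\tau_n^\lambda\ne0$ for all $n$ and the following holds. For each $n\ge1$ and each $W$ for which the four polynomials below are defined, there are numbers $\xi_n$ and $\eta_n$ with
\begin{align}\label{ct}
Q_{n+1}(z)+\xi_nQ_n(z)=(z-\lambda)\left(\widetilde Q_n(z)+\eta_n\widetilde Q_{n-1}(z)\right).
\end{align}
\end{definition}

Setting $z=\lambda$ determines $\xi_n$. After multiplication by $\tau_{n+1}\tau_n^\lambda$, the relation \eqref{ct} becomes the identity
\begin{align}\label{F}
[q_{n+1},q_n]=\tau_{n+1}S_n-c_{n+2}S_{n-1}
\end{align}
at the pair $(z,\lambda)$, where
\begin{align}\label{coef}
\xi_n=-\frac{\tau_n\tau_{n+1}^\lambda}{\tau_{n+1}\tau_n^\lambda},\qquad
\eta_n=-\frac{c_{n+2}\,\tau_{n-1}^\lambda}{\tau_{n+1}\tau_n^\lambda}.
\end{align}
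The coefficient of $z^n$ in \eqref{F} shows that $c_{n+2}\tau_{n-1}^\lambda$ is a polynomial function. Hence $c_{n+2}\in K$, and it is homogeneous of degree $n+2$. For $n=0$ the identity \eqref{F} holds trivially.

For SOPs the corresponding relations are, for even $n$,
\begin{align}\label{sop}
\begin{aligned}
P_{n+1}(z)-\mathcal A_nP_n(z)&=(z-\lambda)\left(\widetilde P_n(z)-\mathcal B_n\widetilde P_{n-2}(z)\right),\\
P_{n+2}(z)-\mathcal C_nP_n(z)&=(z-\lambda)\left(\widetilde P_{n+1}(z)-\mathcal D_n\widetilde P_n(z)\right),
\end{aligned}
\end{align}
with $P_{-2}=0$. Again $\mathcal A_n$ and $\mathcal C_n$ are found by setting $z=\lambda$. By \cite[Prop.~2.2 and Sec.~3]{ly}, these relations hold for $\lambda=0$ and $\Omega_n=\Theta_n$ with
\begin{align*}
P_n=\frac{q_n}{\tau_n},\qquad P_{n+1}=\frac{p_n}{\tau_n},\qquad
\mathcal B_n=\frac{\tau_{n+2}\tau_{n-2}^0}{\tau_n\tau_n^0},\qquad \mathcal D_n=\p\log\tau_{n+2}.
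\end{align*}

\begin{proposition}\label{prop:direct}
Let $\Phi=\phi_1\wedge\dots\wedge\phi_k$. Put $\Omega_{k+j}=\Phi\wedge\Theta_j$ for $j\ge0$ and $\Omega_n=0$ for $n<k$; any of these forms may vanish. Then for $n\ge k$ and all $z,w$,
\begin{align}\label{d1}
[q_{n+1},q_n]=\tau_{n+1}S_n-\tau_{n+2}S_{n-1}.
\end{align}
If $k$ and $n\ge k$ are even, then also
\begin{align}
[p_n,q_n]&=\tau_nS_n-\tau_{n+2}S_{n-2},\label{d2}\\
[q_{n+2},q_n]&=\left(\tau_{n+2}(z+w+\p)-\p\tau_{n+2}\right)S_n.\label{d3}
\end{align}
\end{proposition}
\begin{proof}
For $k=0$, $w=0$ and $W=1$, these are \eqref{ly} and \eqref{sop} with the denominators cleared. They are polynomial identities in the moments, so no nonvanishing is required. Apply them to $\beta(W\cdot)$ and $\omega(W\cdot,W\cdot)$ in the variable $x-w$. On functions of degree $n$, this change of variable replaces $\p$ by $\p-nw$. This gives the case $k=0$.

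For $k>0$ let $l=\lceil k/2\rceil$. Put $\beta_s=\beta$ if $k$ is even. If $k$ is odd, put $\beta_s=s\phi_k$ and $\phi_{k+1}=\beta$. Let
\begin{align*}
\omega_s=\omega+s(\phi_1\wedge\phi_2+\dots+\phi_{2l-1}\wedge\phi_{2l}).
\end{align*}
The forms $\Theta_n$ built from $\beta_s$ and $\omega_s$ have degree at most $l$ in $s$, and the coefficient of $s^l$ is $\Omega_n$. Now take the coefficient of $s^{2l}$ in the identities already proved.
\end{proof}

\section{Converse of the SOPs' Christoffel transformation}\label{sec3}

In this section only the even forms $\Omega_0,\Omega_2,\dots$ are given, and $n$ is even. We put $P_n=Q_n$. The odd polynomials are part of the unknown data: $P_{n+1}(z;W)$ is an arbitrary monic polynomial of degree $n+1$, given whenever $\tau_n[W]\ne0$.

\begin{theorem}\label{thm:sop}
The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item There are odd polynomials for which each relation in \eqref{sop} holds, with some coefficients, for all $n$, $\lambda$ and $W$ such that its terms are defined.
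\item There is a finite or infinite sequence of even integers $0=k_0<k_1<\cdots$ such that each $\Omega_{k_i}$ is decomposable and $\Omega_{k_i+2j}\propto\Omega_{k_i}\wedge\omega_i^j$ for $0\le 2j\le k_{i+1}-k_i$. Here the $\omega_i$ are $2$-forms, and $k_{i+1}=\infty$ if $k_i$ is the last term.
\end{enumerate}
If (i) holds, then $P_{n+1}-p_n/\tau_n$ is a multiple of $P_n$ for generic $W$, and one may take for $k_1,k_2,\dots$ the indices $n\ge2$ at which $\mathcal B_n$ vanishes identically. In particular, if there are no such indices, the $P_n$ are SOPs.
\end{theorem}
\begin{proof}
Proposition \ref{prop:direct} shows that (ii) implies (i). Assume (i), and fix a generic $W$. For all but finitely many $\lambda$, the first relation in \eqref{sop} reads
\begin{align*}
[\tau_nP_{n+1},q_n](z,\lambda)=\tau_nS_n(z,\lambda)-c(\lambda)S_{n-2}(z,\lambda).
\end{align*}
The bracket, $S_n$ and $S_{n-2}$ are skew-symmetric, so $c(\lambda)$ does not depend on $\lambda$. The coefficient of $\lambda^n$ then shows that $\tau_nP_{n+1}-p_n$ is a multiple of $q_n$. We insert this into the second relation and use skew symmetry again. The result is
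\begin{align}
[p_n,q_n]&=\tau_nS_n-c_{n+2}S_{n-2},\label{s1}\\
[q_{n+2},q_n]&=\left(\tau_{n+2}(z+w+\p)+d_n\right)S_n,\label{s2}
\end{align}
with $c_{n+2},d_n\in K$. For $n\ge2$, the function $c_{n+2}$ vanishes exactly when $\mathcal B_n$ does.

Suppose that $\Omega_k=\Phi$ is decomposable, which is the case for $k=0$. Each factor $\phi$ of $\Phi$ annihilates $Wq_k$ for all $W$. Shifting by $w$ and applying $\p$, we see that $\phi$ also annihilates $WS_k(x,w)$ and $W(x+\p)S_k(x,w)$. By \eqref{s2} it annihilates $Wq_{k+2}$. Hence $\Omega_{k+2}=\Phi\wedge\omega$ for some $\omega$, by Lemma \ref{lem:basic}(a).

Let a star denote the quantities attached to the forms $\Phi\wedge\omega^j/j!$. Suppose that $n\ge k+2$ and that, after rescaling, $\Omega_i=\Omega_i^*$ for all even $i$ with $k\le i\le n$. Comparing \eqref{s1} with \eqref{d2} gives $c_{n+2}=\tau_{n+2}^*$. If this vanishes, then $\Omega_n$ is decomposable by Lemma \ref{lem:basic}(b), and a new block starts at $n$. It remains to show that $f=\tau_{n+2}/\tau^*_{n+2}$ is constant when $c_{n+2}\ne0$.

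By \eqref{s2} and \eqref{d3}, the polynomial $g=q_{n+2}/\tau_{n+2}-q_{n+2}^*/\tau_{n+2}^*$ satisfies $[g,q_n]=e\,\tau_nS_n$ for some $e\in K$. By \eqref{s1},
\begin{align*}
[g-ep_n,q_n]=e\,c_{n+2}S_{n-2}.
\end{align*}
A nonzero bracket with $q_n$ has degree at least $n$ in $z$, while $S_{n-2}$ has degree $n-1$. Hence $e=0$, and $q_{n+2}=fq_{n+2}^*+aq_n$ with $a\in K$ homogeneous. Shifting by $w$ gives $S_{n+2}=f^wS_{n+2}^*+a^wS_n$. With \eqref{s1} and \eqref{d2} at level $n+2$, this yields
\begin{align}\label{s3}
\frac{[p_{n+2},q_{n+2}]}{\tau_{n+2}}-f^w\,\frac{[p^*_{n+2},q^*_{n+2}]}{\tau^*_{n+2}}=h(w)S_n,\qquad h(w)\in K(w).
\end{align}

As a polynomial in $z$, the left side of \eqref{s3} lies in the $K(w)$-span of $p_{n+2}^*$, $q_{n+2}^*$, $p_n$ and $q_n$. These have degrees $n+3$, $n+2$, $n+1$ and $n$. The right side has degree at most $n+1$, so it lies in the span of $p_n$ and $q_n$. But $S_n$ is not in that span, by \eqref{s1} and $c_{n+2}\ne0$. Thus $h=0$, and $f^w$ is a quotient of two skew-symmetric polynomials in $z$ and $w$. Therefore $f^w=f^z$. Letting $w\to\infty$ gives $f^z=f$, and Lemma \ref{lem:basic}(c) completes the proof.
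\end{proof}

\section{Converse of the PSOPs' Christoffel transformation}\label{sec4}

For PSOPs much less has to be assumed. We first study the compatibility of the transformations at two points $\lambda\ne\nu$. We then apply the result to single arrays of polynomials and to ensembles, and finally turn to one point.

\subsection{Compatibility at two points}\label{sec:square}

Let $F$ be a field containing $\C$. Suppose that $q_n$, $q_n^\lambda$, $q_n^\nu$ and $q_n^{\lambda\nu}$ are four sequences in $F[z]$ of exact degree $n$, all equal to $1$ for $n=0$. Suppose that their leading coefficients $\tau_n$, $\tau_n^\lambda$, $\tau_n^\nu$ and $\tau_n^{\lambda\nu}$ satisfy
\begin{align*}
q_n(\lambda)=\tau_n^\lambda,\qquad q_n(\nu)=\tau_n^\nu,\qquad q_n^\lambda(\nu)=q_n^\nu(\lambda)=\tau_n^{\lambda\nu}.
\end{align*}
We write $\tau_n^{z\lambda}=q_n^\lambda(z)$, and so on. Then $S_n$ is defined on each pair taken from $z,\lambda,\nu$.

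We assume the Christoffel transformation along each of the four edges of this square, with arbitrary coefficients in $F$. That is:
\begin{itemize}
\item \eqref{F} holds at $(z,\lambda)$ and at $(z,\nu)$;
\item it holds at $(z,\nu)$ with a superscript $\lambda$ added to every term;
\item it holds at $(z,\lambda)$ with a superscript $\nu$ added to every term.
\end{itemize}
The first two relations have the same coefficient $c_{n+2}$, because both can be evaluated at $(\lambda,\nu)$ and $S_{n-1}(\lambda,\nu)\ne0$. The coefficients of the other two are denoted by $c_{n+2}^\lambda$ and $c_{n+2}^\nu$.

For a function $f$ and a skew-symmetric function $S$, put
\begin{align*}
\{f,S\}=f(z)S(\lambda,\nu)+f(\lambda)S(\nu,z)+f(\nu)S(z,\lambda).
\end{align*}
Note that $\{f,[f,g]\}=0$. Define the following polynomials in $z$:
\begin{gather*}
T_n=(z-\lambda)(z-\nu)(\lambda-\nu)\tau_n^{z\lambda\nu},\\
X_n=\{q_n,S_{n-1}\}-c_{n+1}T_{n-2},\qquad Y_n=\tau_{n+1}T_{n-1}-\{q_{n+1},S_{n-1}\}.
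\end{gather*}
The equation $Y_n=0$ is the coplanarity condition of \cite{doliwa}.

\begin{lemma}\label{lem:id}
We have $X_2=0$. For $n\ge2$ and $u\in\{\lambda,\nu\}$,
\begin{align}
q_{n+1}(u)X_n+q_n(u)Y_n&=\left(\tau_{n+1}c_{n+1}^u-c_{n+1}\tau_{n+1}^u\right)T_{n-2},\label{I}\\
\tau_{n+1}X_{n+1}&=-c_{n+2}Y_n.\label{II}
\end{align}
If the square comes from an ensemble and $F=K$, then \eqref{I} also holds for $u=z$.
\end{lemma}
\begin{proof}
Applying $\{q_{n+1},\cdot\}$ to \eqref{F} gives \eqref{II} for all $n\ge1$. Since $S_0(z,w)=z-w$, we have $\{1,S_0\}=\{z,S_0\}=0$ and $\{z^2,S_0\}=T_0$. Hence $Y_1=0$, and so $X_2=0$.

Let $(z_1,z_2,u)$ be a cyclic permutation of $(z,\lambda,\nu)$. Take \eqref{F} at level $n-1$ and at the pair $(z_1,z_2)$, with a superscript $u$ added. For $u=\lambda,\nu$ this is one of our assumptions. For an ensemble and $u=z$, it is the shift by an indeterminate of the identity at $(\lambda,\nu)$. Multiplying by $(z_1-u)(z_2-u)$, we obtain
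\begin{align*}
S_n(z_1,u)S_{n-1}(z_2,u)-S_n(z_2,u)S_{n-1}(z_1,u)=q_n(u)T_{n-1}-c_{n+1}^uT_{n-2}.
\end{align*}
Now multiply by $\tau_{n+1}$ and substitute $\tau_{n+1}S_n=[q_{n+1},q_n]+c_{n+2}S_{n-1}$. The terms containing $c_{n+2}$ cancel, and the left side becomes
\begin{align*}
q_n(u)\{q_{n+1},S_{n-1}\}-q_{n+1}(u)\{q_n,S_{n-1}\}.
\end{align*}
Rearranging gives \eqref{I}.
\end{proof}

\begin{lemma}\label{lem:key}
Suppose that $[q_{n+1},q_n](\lambda,\nu)\ne0$ for infinitely many $n$. Then $X_n=0$ for all $n\ge2$. Moreover, if $n\ge2$ and $c_{n+2}\ne0$, then
\begin{align*}
\frac{c_{n+1}^u}{\tau_{n+1}^u}=\frac{c_{n+1}}{\tau_{n+1}}
\end{align*}
for every $u$ allowed in \eqref{I}.
\end{lemma}
\begin{proof}
The degree of $T_{n-2}$ is exactly $n$. We claim that $\deg X_n<n$. This is true for $n=2$. If it is true for $n$, then \eqref{I} with $u=\lambda$ gives $\deg Y_n\le n$, and \eqref{II} gives $\deg X_{n+1}\le n$.

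Suppose that $X_n\ne0$. Then $X_n$ and $T_{n-2}$ are linearly independent over $F$, so \eqref{I} with $u=\lambda$ shows that $Y_n\ne0$. Eliminating $Y_n$ between the cases $u=\lambda$ and $u=\nu$ shows that $[q_{n+1},q_n](\lambda,\nu)=0$. Then \eqref{F} at $(\lambda,\nu)$ forces $c_{n+2}\ne0$, and \eqref{II} gives $X_{n+1}\ne0$. By induction the bracket vanishes at every level from $n$ on, contrary to the hypothesis.

Thus every $X_n$ is zero. If $c_{n+2}\ne0$, then \eqref{II} gives $Y_n=0$, and the last claim follows from \eqref{I}.
\end{proof}

\subsection{Favard theorems}

Here no ensemble is given. At one point, PSOPs are singled out by one identity between the coefficients.

\begin{proposition}\label{prop:favard}
Let $Q_n^{(m)}$, $n,m\ge0$, be monic polynomials of degree $n$ that satisfy \eqref{ly} with nonzero coefficients $\xi_n^m$ $(n\ge0)$ and $\eta_n^m$ $(n\ge1)$. They are the adjacent families of PSOPs of some moments if and only if
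\begin{align}\label{rule}
\xi_{n-1}^{m+1}\eta_n^{m+1}=\xi_{n+1}^m\eta_n^m,\qquad n\ge1,\quad m\ge0.
\end{align}
\end{proposition}
\begin{proof}
The polynomials determine the coefficients, and \eqref{lycoef} implies \eqref{rule}.

Conversely, assume \eqref{rule}. Put $\tau_0^{(0)}=\tau_1^{(0)}=\tau_2^{(0)}=1$ and $\tau_n^{(m+1)}=\xi_0^m\cdots\xi_{n-1}^m\tau_n^{(m)}$. This gives the first formula in \eqref{lycoef}. Choose $\tau_3^{(0)},\tau_4^{(0)},\dots$ successively so that the second formula holds for $m=0$. By \eqref{rule} it then holds for all $m$.

Every array of nonzero numbers $\tau_n^{(m)}$ with $\tau_0^{(m)}=1$ has the form \eqref{pf}. Indeed, put $\beta_m=\tau_1^{(m)}$. For $n\ge2$, the Pfaffian of size $n$ equals $\pm\mu_{m,m+n-1}\tau_{n-2}^{(m+1)}$ plus terms that involve only the $\beta_i$ and the $\mu_{i,j}$ with $|i-j|<n-1$. So the moments can be found by induction on $n$. Their PSOPs satisfy the same relations \eqref{ly} as the given polynomials, and these relations determine the polynomials by induction on $n$.
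\end{proof}

At two points the identity \eqref{rule} need not be assumed.

\begin{theorem}\label{thm:favard}
Let $\lambda\ne\nu$, and let $Q_n^{(i,j)}$, $n,i,j\ge0$, be monic polynomials of degree $n$. Suppose that, for all $i$ and $j$:
\begin{enumerate}[\upshape(a)]
\item $Q_n^{(i,j)}(\lambda)Q_n^{(i+1,j)}(\nu)=Q_n^{(i,j)}(\nu)Q_n^{(i,j+1)}(\lambda)\ne0$ for all $n$;
\item $Q^{(i,j)}$ satisfies \eqref{ct} at $\lambda$ with $\widetilde Q=Q^{(i+1,j)}$, and at $\nu$ with $\widetilde Q=Q^{(i,j+1)}$, and all the coefficients $\eta_n$ are nonzero;
\item the coefficients $\xi_n$ of these two relations differ for infinitely many $n$.
\end{enumerate}
Then there are forms $\beta$ and $\omega$ whose PSOPs satisfy
\begin{align*}
Q_n\big(z;(\lambda-x)^i(\nu-x)^j\big)=Q_n^{(i,j)}(z)\qquad\text{for all }n,i,j.
\end{align*}
\end{theorem}
\begin{proof}
By (a) there are nonzero numbers $\tau_n^{(i,j)}$, with $\tau_0^{(i,j)}=1$, such that
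\begin{align*}
\tau_n^{(i+1,j)}=Q_n^{(i,j)}(\lambda)\tau_n^{(i,j)},\qquad \tau_n^{(i,j+1)}=Q_n^{(i,j)}(\nu)\tau_n^{(i,j)}.
\end{align*}
The polynomials $q_n=\tau_nQ_n$ on any unit square of the $(i,j)$-lattice are as in Section \ref{sec:square}, with $F=\C$. Condition (c) is the hypothesis of Lemma \ref{lem:key}, and no $c_{n+2}$ vanishes. Hence $c_n/\tau_n$ is independent of $(i,j)$ for each $n\ge3$. By \eqref{coef}, $c_n$ involves only tau functions of lower index. So we may rescale $\tau_3,\tau_4,\dots$ successively to obtain $c_n=\tau_n$ everywhere.

As in the proof of Proposition \ref{prop:favard}, now in the variable $x-\lambda$, choose $\beta$ and $\omega$ with $\tau_n[(\lambda-x)^i]=\tau_n^{(i,0)}$. By \eqref{d1}, their PSOPs satisfy the same relations at $\lambda$ as the $Q_n^{(i,0)}$. The two families therefore agree for $j=0$.

Suppose that the polynomials and the tau functions agree at $(i,j)$. Evaluation at $\nu$ shows that the tau functions agree at $(i,j+1)$. Then \eqref{F} at $(z,\nu)$, with $c_{n+2}=\tau_{n+2}$, shows by induction on $n$ that the polynomials agree there too.
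\end{proof}

Conditions (a) and (b) hold for all PSOPs whose tau functions do not vanish on the lattice. Thus, among arrays that satisfy (c), they characterise such PSOPs.

\subsection{General ensembles}

For ensembles, condition (a) is automatic and condition (c) can be proved. The coefficients $\eta_n$ may also be allowed to vanish.

\begin{theorem}\label{thm:main}
For an ensemble the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item It admits the Christoffel transformation at two points $\lambda\ne\nu$ such that $\tau_n^{\lambda\nu}\ne0$ for all $n$.
\item It admits the Christoffel transformation at every $\lambda$ such that $\tau_n^\lambda\ne0$ for all $n$.
\item It is a block ensemble.
\end{enumerate}
In this case one may take for $k_1,k_2,\dots$ the indices $n\ge1$ at which $\eta_n$ vanishes identically. In particular, if no $\eta_n$ vanishes identically, then the $Q_n$ are PSOPs.
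\end{theorem}
\begin{proof}
Assume (iii). For each $n$, apply \eqref{d1} to the block with $k\le n<k'$. This gives (ii).

Assume (ii). For each $n$ choose $W$ with $\tau_n[W]\ne0$. Then $\tau_n^{zw}[W]$ is a nonzero polynomial in $z$ and $w$. Countably many curves do not cover $\C^2$, so (i) follows.

Now assume (i). The identity \eqref{F} at $(z,\nu)$ has denominator $\tau_{n-1}^\nu$, so it can be shifted by $\lambda$. The same holds with the two points exchanged. We are therefore in the situation of Section \ref{sec:square}, with $F=K$.

\emph{Step 1: the bracket $[q_{n+1},q_n](\lambda,\nu)$ does not vanish at two consecutive levels.}
Suppose that it vanishes at levels $n-1$ and $n$. Then $r=\tau_n/\tau_{n-1}$ satisfies $r^\lambda=r^\nu$, and hence $r^{z\lambda}=r^{z\nu}$. Also $\rho=q_{n+1}(u)/q_n(u)$ is the same for $u=\lambda$ and $u=\nu$. For both values of $u$, \eqref{F} reads
\begin{align*}
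q_{n+1}(z)-\rho\,q_n(z)=(z-u)\frac{\tau_{n-1}^{zu}}{\tau_n^u}\left(\tau_{n+1}r^{zu}-c_{n+2}\right).
\end{align*}
The left side is nonzero. Neither it nor the last factor depends on $u$. Hence
\begin{align*}
(z-\lambda)\frac{\tau_{n-1}^{z\lambda}}{\tau_n^\lambda}=(z-\nu)\frac{\tau_{n-1}^{z\nu}}{\tau_n^\nu}.
\end{align*}
Setting $z=\nu$ gives $\tau_{n-1}^{\lambda\nu}=0$, a contradiction.

So Lemma \ref{lem:key} applies. Taking $u=z$ there and using Lemma \ref{lem:basic}(c), we find that all $X_n$ vanish and that
\begin{align}\label{const}
c_{n+1}/\tau_{n+1}\ \text{is constant whenever}\ n\ge2\ \text{and}\ c_{n+2}\ne0.
\end{align}

\emph{Step 2: the beginning of a block.}
Let $k_0=0$, and let $k_1<k_2<\cdots$ be the indices $n\ge1$ with $c_{n+2}=0$. Let $k$ be one of the $k_i$, and let $k'$ be the next one. We assume that $\Omega_k=\Phi$ is decomposable, which is true for $k=0$.

Let $\phi$ be a factor of $\Phi$. It annihilates $Wq_k$ for all $W$, and hence also $WS_k(x,\lambda)$. Since $c_{k+2}=0$, the identity \eqref{F} at level $k$ shows that $\phi$ annihilates $Wq_{k+1}$. Then \eqref{F} at level $k+1$ shows that it annihilates $Wq_{k+2}$. By Lemma \ref{lem:basic}(a),
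\begin{align*}
\Omega_{k+1}=\Phi\wedge\beta,\qquad \Omega_{k+2}=\Phi\wedge\omega
\end{align*}
for some $\beta$ and $\omega$. If $k'=k+1$, then $\Omega_{k'}$ is decomposable and the block is complete.

\emph{Step 3: the interior of a block.}
Let a star denote the quantities attached to the forms $\Phi\wedge\Theta_j$. Suppose that $k+2\le n\le k'$ and that, after rescaling, $\Omega_i=\Omega_i^*$ for $k\le i\le n$. Comparing \eqref{F} and \eqref{d1} at level $n-1$ gives $c_{n+1}=\tau_{n+1}^*$. This is nonzero because $k<n-1<k'$. If $n<k'$, then \eqref{const} gives $\Omega_{n+1}\propto\Omega_{n+1}^*$. By induction, $\Omega_{k+j}\propto\Phi\wedge\Theta_j$ for all $j\le k'-k$.

\emph{Step 4: the end of a block.}
Let $n=k'$ be finite, with $n\ge k+2$. Since $c_{n+2}=0$, the identity \eqref{F} gives $\{q_n,S_n\}=0$. Apply $\{q_n,\cdot\}$ to the starred identity \eqref{d1} at level $n$, and use $X_n=0$. We get
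\begin{align*}
0=\tau_{n+2}^*\{q_n,S_{n-1}\}=\tau_{n+2}^*\,c_{n+1}T_{n-2}.
\end{align*}
Hence $\tau_{n+2}^*=0$, that is, $\Omega_n\wedge\omega=0$. By Lemma \ref{lem:basic}(b), with $\Psi=\Phi$ or $\Psi=\Phi\wedge\beta$, the form $\Omega_n$ is decomposable. So Step 2 applies to $k'$, and (iii) follows by induction on the blocks.
\end{proof}

\subsection{The case of one point}

It is natural to hope that the transformation at $\lambda=0$ alone, which is the form stated in \cite{ly}, already forces the Pfaffian structure. This is false, even if no coefficient vanishes.

\begin{example}\label{ex:chain}
Let $\beta(f)=\int_0^\infty f(x)e^{-x}\,dx$ and $\tau_n[W]=\prod_{j=0}^{n-1}\beta(x^jW)$. This is an ensemble of independent particles. With $a_j=\beta(x^{j+1}W)/\beta(x^jW)$, we have
\begin{align*}
Q_n(z;W)=\prod_{j=0}^{n-1}(z-a_j),\qquad Q_n(z;xW)=\prod_{j=1}^{n}(z-a_j).
\end{align*}
Hence \eqref{ct} holds at $\lambda=0$ for all weights, with $\xi_n=a_n$ and $\eta_n=a_n-a_0$. For $W=x^m$ we find $\xi_n^m=m+n+1$ and $\eta_n^m=n$, so \eqref{rule} fails for every $m$ and $n$. The $Q_n$ are therefore not PSOPs, and this remains so after any shift $W\mapsto x^mW$. Since no $\eta_n$ vanishes identically, this is not a block ensemble either.
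\end{example}

The tau functions in this example factorise, and this turns out to be essential. Write $F^{(m)}[W]=F[x^mW]$. We call a homogeneous function \emph{irreducible} if its restriction to some $V_N$ is an irreducible polynomial. The same is then true for all larger $N$.

\begin{theorem}\label{thm:one}
Suppose that an ensemble admits the Christoffel transformation at $0$. Suppose also that, for every $n\ge1$, the function $\tau_n^{(2)}$ is irreducible and not proportional to $\tau_n^{(1)}$, and $\eta_n^{(1)}\ne0$. Then the polynomials of the shifted ensemble $(\tau_n^{(1)})$ are PSOPs.
\end{theorem}
\begin{proof}
We work on $V_N$ with $N$ large. The functions $\tau_n^{(0)}$ and $\tau_n^{(1)}$ are also irreducible, because a factorisation could be shifted. Since $\tau_n^0=(-1)^n\tau_n^{(1)}$, the identity \eqref{F} at $(z,0)$ is the case $m=0$ of
\begin{align}\label{G}
\tau_n^{(m+1)}q_{n+1}^{(m)}+\tau_{n+1}^{(m+1)}q_n^{(m)}
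=z\left(\tau_{n+1}^{(m)}q_n^{(m+1)}+c_{n+2}^{(m)}q_{n-1}^{(m+1)}\right).
\end{align}
The extreme coefficients $\tau_{n-1}^{(1)}$ and $\pm\tau_{n-1}^{(2)}$ of $q_{n-1}^{(1)}$ are coprime. Hence $c_{n+2}^{(0)}$ is a polynomial, and \eqref{G} also holds for $m=1$. We call this identity $G_n^m$.

Fix $n\ge3$, and suppose that $c_n^{(1)}$ is not a constant multiple of $\tau_n^{(1)}$. We pass to the function field of the hypersurface $\tau_n^{(1)}=0$. There $c_n^{(1)}\ne0$, and $\tau_i^{(m)}\ne0$ for $i\ne n$ and $m\le2$.

The degrees and constant terms show that $q_{n-1}^{(1)}$, $q_{n-2}^{(1)}$ and $zq_{n-3}^{(2)}$ are linearly independent. By $G_{n-2}^1$, so are
\begin{align}\label{indep}
q_{n-1}^{(1)},\qquad q_{n-2}^{(1)},\qquad zq_{n-2}^{(2)}.
\end{align}
On the hypersurface, $G_{n-1}^1$, $G_{n-1}^0$ and $G_n^0$ become
\begin{align*}
\tau_{n-1}^{(2)}q_n^{(1)}+\tau_n^{(2)}q_{n-1}^{(1)}&=z\,c_{n+1}^{(1)}q_{n-2}^{(2)},\\
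\tau_{n-1}^{(1)}q_n^{(0)}&=z\left(\tau_n^{(0)}q_{n-1}^{(1)}+c_{n+1}^{(0)}q_{n-2}^{(1)}\right),\\
\tau_{n+1}^{(1)}q_n^{(0)}&=z\left(\tau_{n+1}^{(0)}q_n^{(1)}+c_{n+2}^{(0)}q_{n-1}^{(1)}\right).
\end{align*}
Eliminating $q_n^{(0)}$ and $q_n^{(1)}$, we find that
\begin{align*}
\frac{\tau_{n+1}^{(1)}}{\tau_{n-1}^{(1)}}\,c_{n+1}^{(0)}\,q_{n-2}^{(1)}
-\frac{\tau_{n+1}^{(0)}}{\tau_{n-1}^{(2)}}\,c_{n+1}^{(1)}\,zq_{n-2}^{(2)}
\end{align*}
is a multiple of $q_{n-1}^{(1)}$. Since the polynomials \eqref{indep} are independent, $\tau_n^{(1)}$ divides both $c_{n+1}^{(0)}$ and $c_{n+1}^{(1)}$.

This holds for all large $N$, so we may shift the first divisibility. Thus $\tau_n^{(2)}$ also divides $c_{n+1}^{(1)}$. The product $\tau_n^{(1)}\tau_n^{(2)}$ has degree $2n>n+1$, so $c_{n+1}^{(1)}=0$. This contradicts $\eta_{n-1}^{(1)}\ne0$.

Therefore $c_n^{(1)}\propto\tau_n^{(1)}$ for all $n\ge3$. Let $\beta$ and $\omega$ be the forms with tau functions $\tau_1^{(1)}$ and $\tau_2^{(1)}$. The induction in Step 3 of the proof of Theorem \ref{thm:main} shows that $\tau_n^{(1)}$ is proportional to the tau function of $\Theta_n$.
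\end{proof}

\begin{remark}
The hypotheses of Theorem \ref{thm:one} hold for PSOPs whose moments are algebraically independent over $\mathbb Q$. Indeed, for each $n$ they are Zariski open conditions defined over $\mathbb Q$. They are met by the orthogonal ensemble on $n+1$ distinct positive points $x_i$, for which $\tau_n=\sum_ib_i\prod_{j\ne i}W(x_j)$ with all $b_i\ne0$. The condition on $\eta_n^{(1)}$ follows from $\tau_{n+2}^{(1)}\ne0$.

The shift in the conclusion cannot be omitted. Start from such PSOPs, and replace $\tau_3$ by $\tau_3+W(0)\tau_2^{(1)}$. This adds $W(0)zq_2^{(1)}$ to $q_3$ and leaves all shifted quantities unchanged. So \eqref{G} still holds, with $c_5^{(0)}$ replaced by $c_5^{(0)}+W(0)\tau_4^{(1)}$. But the new $\Omega_3$ is not proportional to $\Omega_1\wedge\Omega_2$.
\end{remark}

\section{Concluding remarks}\label{sec5}

We have shown that the Christoffel transformation of PSOPs holds at two points exactly for block ensembles, and that one point is not enough. This resembles the characterisation of Prym varieties by a pair of quadrisecants \cite{gk}, although our proofs do not use that theory.

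The classification is specific to four terms. Let $\Omega_n=\phi_1\wedge\dots\wedge\phi_{n-1}\wedge\psi_n$, where all the forms $\phi_i$ and $\psi_i$ are independent. The polynomials $Q_{n+1}$, $Q_n$, $Q_{n-1}$, $(z-\lambda)\widetilde Q_n$ and $(z-\lambda)\widetilde Q_{n-1}$ have degree at most $n+1$. After multiplication by $W$ they are annihilated by $\phi_1,\dots,\phi_{n-2}$. For generic $W$ they therefore lie in a space of dimension four and satisfy a five-term relation. This is not a block ensemble, because $\Omega_3$ is divisible by neither $\Omega_1$ nor $\Omega_2$.

Three questions are not settled here. We have not classified the solutions at one point with reducible tau functions, nor the ensembles with longer relations. We also do not know whether two points suffice in Theorem \ref{thm:sop}.

\end{document}
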